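\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\body{{\mathcal B}}
\def\conf{{\mathtt{Conf}}}
\def\vx{{\vec{x}}}
\def\vy{{\vec{y}}}
\def\vz{{\vec{z}}}
\def\vv{{\vec{v}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A straight-line homotopy for configuration spaces of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baryshnikov, Bubenik, and Kahle found the threshold radius up to which
hard spheres in a box have the same configuration space as points, up
to homotopy. We prove their theorem by writing down a homotopy
inverse: each point moves in a straight line to a fixed multiple of
the sum of the unit vectors pointing at it from the other points. The
formula also covers the threshold radius itself, and it determines the
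homotopy type just beyond.
\end{abstract}

\maketitle

\section{Introduction}

Hard spheres in a container are a standard model in statistical
mechanics and in robot motion planning. A basic topological question
about them is how large the spheres can be before they stop behaving
like points.

Write $\conf(n,r)$ for the space of $n$ labeled non-overlapping balls
of radius $r$ in a bounded region $\body\subset\R^d$, and $\conf(n)$
for the space of $n$ labeled distinct points. For a box with shortest
side $L$, Baryshnikov, Bubenik, and Kahle \cite{BBK} proved that the
inclusion $\conf(n,r)\subset\conf(n)$ is a homotopy equivalence for
$r<L/2n$, and that this fails just above $L/2n$. They build a Morse
theory for min-type functions by patching and integrating vector
fields, turn critical points into balanced stress graphs by Farkas'
lemma, and show that such a graph must span the box. For sharpness
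they use a sphere of chain configurations and Alexander duality.

Two later papers are close to this one. Alpert \cite{Alpert} used the
stress graph criterion to find the first critical radius in a round
disk, and studied larger radii through maps to tori recording the
directions between centers. Alpert, Kahle, and MacPherson \cite{AKM}
treated disks in an infinite strip. On each set of a combinatorial
open cover they construct a vector field from evenly spaced model
configurations, and then they patch these fields and integrate.

In this note the whole deformation is given by one formula,
\[
x_i\longmapsto (1-t)\,x_i+t\,\frac{L}{2n}\sum_{k\neq i}
\frac{x_i-x_k}{|x_i-x_k|},\qquad 0\le t\le 1,
\]
with the origin at the center of the box. No Morse theory, stress
graph, cover, or flow is needed to check it. The sum is known to
statisticians, up to normalization, as the \emph{spatial rank} of
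$x_i$, and its monotonicity is classical \cite{MO,Kol}. We have not
seen it applied to hard spheres. For sharpness we use Alpert's
direction maps, in any dimension.

The complete proof of the threshold theorem is in
Sections~\ref{sec:below} and~\ref{sec:above}, which require only the
definitions of Section~\ref{sec:taut}. The remaining sections are
supplements. They recover, also by straight-line motions, the stress
graph criterion of \cite{BBK} for arbitrary regions and the Betti
numbers just above the threshold. The latter include a vanishing
statement whose proof was deferred in \cite{BBK}. We do not treat
min-type functions on abstract manifolds.

\section{The tautological function}\label{sec:taut}

Let $\body\subset\R^d$ be bounded and open, so that $\conf(n)$ is an
open subset of $\R^{dn}$. For $\vx=(x_1,\dots,x_n)$ consider the
\emph{constraints}
\[
\tfrac12|x_i-x_j|\quad(i<j),\qquad
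|x_i-q|\quad(1\le i\le n,\ q\in\partial\body).
\]
We denote them by $f_p(\vx)$, with $p$ in the evident compact index
space. Following \cite{BBK}, the \emph{tautological function} on
$\conf(n)$ is $\tau=\min_p f_p$. Thus $\tau(\vx)$ is the largest
radius for which the open balls about the $x_i$ are disjoint and lie
in $\body$, and
\[
\conf(n,r)=\{\vx\in\conf(n):\tau(\vx)\ge r\},\qquad r>0.
\]

A constraint is \emph{active} at $\vx$ if $f_p(\vx)=\tau(\vx)$. The
point $\vx$ is \emph{regular} if there is a direction in which every
active constraint has positive derivative. Otherwise $\vx$ is a
\emph{critical point} and $\tau(\vx)$ is a \emph{critical value}.

Say that the segment from $\vx$ to $\vz$ \emph{reaches level $\rho$}
if it lies in $\conf(n)$ and
\begin{equation}\label{eq:reach}
\tau\big((1-t)\vx+t\vz\big)\ \ge\ (1-t)\,\tau(\vx)+t\rho,
\qquad 0\le t\le1.
\end{equation}

\section{Regular values and stress graphs}\label{sec:general}

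This section concerns arbitrary regions, and the proof of the
threshold theorem does not depend on it. We first note that stopping
segments early gives a retraction.

\begin{lemma}\label{lem:stop}
Let $0<a\le r<\rho$, and let $Y$ be $\conf(n)$ or $\conf(n,a)$.
Suppose that $Z:Y\to\R^{dn}$ is continuous and that every segment from
$\vx$ to $Z(\vx)$ reaches level $\rho$. Then $\conf(n,r)$ is a strong
deformation retract of $Y$.
\end{lemma}

\begin{proof}
Put $\mu=\min(\tau(\vx),r)$, and at time $t\in[0,1]$ send $\vx$ to
\[
\vx+t\,\frac{r-\mu}{\rho-\mu}\,\big(Z(\vx)-\vx\big).
\]
This fixes $\conf(n,r)$, and by \eqref{eq:reach} the value of $\tau$
at time $t$ is at least $\mu+t(r-\mu)$.
\end{proof}

A \emph{stress graph} of $\vx$ is a finite nonempty set of active
constraints, drawn as edges $x_ix_j$ or $x_iq$ and given positive
weights. Each edge pushes its two ends apart with a force equal to its
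weight. We call $\vx$ \emph{balanced} if it has a stress graph whose
forces cancel at every $x_i$. The forces at the boundary points of
each component then sum to zero as well, since the two forces of each
edge are opposite.

The next theorem is \cite[Corollary 3.4 and Theorem 4.2]{BBK} for hard
spheres. We keep the separation and patching steps of that paper.
Convexity of the constraints replaces the flow; this use of convexity
is familiar from the rigidity theory of packings \cite{Connelly}.

\begin{theorem}\label{thm:general}
Every critical point is balanced. If $c>0$ is not a critical value,
then $\conf(n,c+\epsilon)$ is a strong deformation retract of
$\conf(n,c-\epsilon)$ for all small $\epsilon>0$.
\end{theorem}

\begin{proof}
The gradients of the active constraints at $\vx$ form a compact set.
If its convex hull misses $0$, a separating hyperplane shows that
$\vx$ is regular. Otherwise a finite positive combination of these
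gradients vanishes, which says that $\vx$ is balanced.

For $\vx\in\conf(n)$ and $\vz\in\R^{dn}$ set
\[
\ell(\vx,\vz)=\min_p\big(f_p(\vx)+
\langle\nabla f_p(\vx),\vz-\vx\rangle\big).
\]
This function is continuous and is concave in $\vz$. Also
$\ell(\vx,\vx)=\tau(\vx)$, and $\ell(\vx,\vz)\le\min_pf_p(\vz)$
because each $f_p$ is convex. So if $\ell(\vx,\vz)\ge\rho>0$, all
constraints are at least $(1-t)\tau(\vx)+t\rho>0$ at $(1-t)\vx+t\vz$.
Then no point meets another point or $\partial\body$ on the way, and
the segment reaches level $\rho$.

Each $\vx\in\conf(n,c)$ has a $\vz$ with $\ell(\vx,\vz)>c$. If
$\tau(\vx)>c$, take $\vz=\vx$. If $\tau(\vx)=c$, take $\vz=\vx+s\vv$,
where $\vv$ witnesses regularity and $s>0$ is small. This works
because $f_p(\vx)-c$ is bounded away from $0$ on the compact set of
$p$ with $\langle\nabla f_p(\vx),\vv\rangle\le0$.

Since the spaces $\conf(n,r)$ are compact, there are finitely many
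$\vz_k$ such that, for all small $\epsilon$, the open sets
$\{\ell(\cdot,\vz_k)>c+2\epsilon\}$ cover $\conf(n,c-\epsilon)$. Take
a subordinate partition of unity $\phi_k$ and put
$Z=\sum_k\phi_k\vz_k$. By concavity $\ell(\vx,Z(\vx))\ge c+2\epsilon$,
so Lemma~\ref{lem:stop} applies.
\end{proof}

\section{The threshold in a box}

Now let
\[
\body=\prod_{m=1}^d(-L_m/2,\,L_m/2),\qquad L=L_1\le\dots\le L_d,
\qquad r_*=\frac{L}{2n},
\]
and let $e_1,\dots,e_d$ be the standard basis. For $\vx\in\conf(n)$
define $\vy=\vy(\vx)$ by
\[
y_i=\sum_{k\ne i}u_{ik},\qquad u_{ik}=\frac{x_i-x_k}{|x_i-x_k|}.
\]
It depends continuously on $\vx$.

\subsection{Up to the threshold}\label{sec:below}

\begin{lemma}\label{lem:key}
If the open balls of radius $\rho>0$ about the points $\rho y_i$ lie
in $\body$, then the segment from $\vx$ to $\rho\vy$ reaches level
$\rho$.
\end{lemma}

\begin{proof}
For nonzero vectors $a,b$ at angle $\theta$,
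\[
\Big\langle\frac a{|a|}-\frac b{|b|},\,a-b\Big\rangle
=(|a|+|b|)(1-\cos\theta)\ge0 .
\]
For distinct $i,j,k$, take $a=x_i-x_k$ and $b=x_j-x_k$ to get
$\langle u_{ik}-u_{jk},u_{ij}\rangle\ge0$. As $u_{ji}=-u_{ij}$,
\[
\langle y_i-y_j,u_{ij}\rangle
=2+\sum_{k\ne i,j}\langle u_{ik}-u_{jk},u_{ij}\rangle\ \ge\ 2 .
\]
Put $z_i=(1-t)x_i+t\rho y_i$ and $R=(1-t)\tau(\vx)+t\rho>0$. Then
\[
|z_i-z_j|\ \ge\ \langle z_i-z_j,u_{ij}\rangle
\ \ge\ (1-t)|x_i-x_j|+2t\rho\ \ge\ 2R .
\]
Finally, the open ball
$B(z_i,R)=(1-t)B(x_i,\tau(\vx))+tB(\rho y_i,\rho)$ lies in $\body$,
because $\body$ is convex.
\end{proof}

The following is \cite[Theorem 5.1]{BBK}, with the endpoint $r=r_*$
added.

\begin{theorem}\label{thm:main}
The inclusion $\conf(n,r)\to\conf(n)$ is a homotopy equivalence for
$0<r\le L/2n$, and $\tau$ has no critical value in $(0,L/2n)$.
\end{theorem}

\begin{proof}
Since $|y_i|\le n-1$, the ball $B(r_*y_i,r_*)$ lies in
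$B(0,nr_*)=B(0,L/2)\subset\body$. By Lemma~\ref{lem:key}, the maps
$H_t(\vx)=(1-t)\vx+tr_*\vy$ form a homotopy of $\conf(n)$, starting at
the identity, with
\[
\tau(H_t(\vx))\ge(1-t)\tau(\vx)+tr_* .
\]
For $r\le r_*$, every $H_t$ therefore maps $\conf(n,r)$ into itself,
and $H_1$ maps all of $\conf(n)$ into $\conf(n,r)$. So $H_1$ is a
homotopy inverse of the inclusion.

If $f_p$ is active at $\vx$, the same inequality gives
$f_p(H_t(\vx))-f_p(\vx)\ge t(r_*-\tau(\vx))$. Hence, when
$\tau(\vx)<r_*$, every active constraint has positive derivative in
the direction $r_*\vy-\vx$.
\end{proof}

We remark that for $r<r_*$, Lemma~\ref{lem:stop} turns $H$ into an
explicit strong deformation retraction of $\conf(n)$ onto
$\conf(n,r)$.

\subsection{Past the threshold}\label{sec:above}

Above $r_*$ the balls can no longer stand in one column along $e_1$,
and this fact alone gives sharpness. The map $g$ below is an angle map
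in the sense of \cite{Alpert}, and its section is a version of the
usual ``planetary system'' \cite{Sinha}.

\begin{theorem}\label{thm:sharp}
For every $r>L/2n$, the inclusion $\conf(n,r)\to\conf(n)$ is not a
homotopy equivalence. Neither is the inclusion
$\conf(n,r)\to\conf(n,r_0)$, for $0<r_0\le L/2n$.
\end{theorem}

\begin{proof}
Let $T=(S^{d-1})^{n-1}$ and
\[
g:\conf(n)\to T,\qquad g(\vx)=(u_{21},u_{32},\dots,u_{n,n-1}).
\]
Given $(v_1,\dots,v_{n-1})\in T$, set $x_1=0$ and
$x_{i+1}=x_i+2^{-i-1}Lv_i$. These points lie in $B(0,L/2)$. They are
distinct, since each step is longer than all later steps together.
This defines $s:T\to\conf(n)$ with $g\circ s=\mathrm{id}_T$.

On $\conf(n,r)$ the map $g$ omits $(e_1,\dots,e_1)$, because a column
of $n$ balls has height at least $2nr>L$. If the inclusion in
$\conf(n)$ were a homotopy equivalence, $s$ would be homotopic to a
map into $\conf(n,r)$. The identity of the closed manifold $T$ would
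then be homotopic to a map that is not onto, which is impossible by
degree. (For $d=1$ or $n=1$, $T$ is a finite set and this is clear.)
The second claim follows from the first and Theorem~\ref{thm:main}.
\end{proof}

This completes the proof of the threshold theorem.

\subsection{Betti numbers past the threshold}

The same homotopy shows exactly what is lost at $r_*$. Assume
$n,d\ge2$, since otherwise $\conf(n,r)$ is empty for $r>r_*$. Let $k$
be the number of indices $m$ with $L_m=L$. Let $A\subset\conf(n)$
consist of the configurations lying on a line parallel to one of
$e_1,\dots,e_k$, and put $X=\conf(n)\setminus A$. The next statement
is an analogue for boxes of the case $w=n-1$ of
\cite[Theorem 3.3]{AKM}.

\begin{theorem}\label{thm:after}
For all small $\epsilon>0$, the inclusion $\conf(n,r_*+\epsilon)\to X$
is a homotopy equivalence.
\end{theorem}

\begin{proof}
The set $Y=\{\tau>r_*\}$ lies in $X$, by the bound on the height of a
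column. For $\vx\in X$ and $m\le k$ we have
$|\langle y_i,e_m\rangle|<n-1$, since equality would make $u_{ij}$
parallel to $e_m$ for all $j\ne i$. For $m>k$ we have $L_m>L$.
Therefore
\[
\rho(\vx):=\min_{i,m}\frac{L_m}{2+2|\langle y_i,e_m\rangle|}>r_* .
\]
This radius satisfies the hypothesis of Lemma~\ref{lem:key}. So the
homotopy $(1-t)\vx+t\rho(\vx)\vy$ preserves $Y$, and at $t=1$ it maps
$X$ into $Y$.

It also preserves $X$. Suppose that some coordinate is not constant on
$x_1,\dots,x_n$, and is largest at $x_i$ and smallest at $x_j$. That
coordinate is positive on $y_i$ and negative on $y_j$, so it remains
non-constant for all $t$. Thus $Y\to X$ is a homotopy equivalence.

By Hardt's theorem \cite{Hardt}, a continuous semialgebraic function
is a trivial fibration over each interval complementary to some finite
subset of $\R$. Applied to $\tau$ over an interval $(r_*,r_*+\delta)$,
this shows that $Y$ deformation retracts onto $\conf(n,r_*+\epsilon)$
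for $0<\epsilon<\delta$.
\end{proof}

Put $N=(n-1)(d-1)$. We use the following standard facts about the
rational cohomology of the configuration space of $n$ points in
$\R^d$; see \cite{Sinha}. It vanishes above degree $N$. In degree $N$
it has dimension $(n-1)!$, and is spanned by the pullbacks of the top
class of $T$ under $g$ and its relabelings. By scaling toward the
origin, the same holds for $\conf(n)$.

\begin{corollary}
For all small $\epsilon>0$,
\[
\beta_j[\conf(n,r_*+\epsilon)]=
\begin{cases}
\beta_j[\conf(n)] & j\le N-2,\\
\beta_j[\conf(n)]+k\,n!-(n-1)! & j=N-1,\\
0 & j\ge N.
\end{cases}
\]
In particular, no map $\conf(n,r_*+\epsilon)\to\conf(n)$ is a homotopy
equivalence.
\end{corollary}

\begin{proof}
The set $A$ is a submanifold of codimension $N$, closed in $\conf(n)$.
It has $k\,n!$ convex components, one for each axis and each ordering
along it. By the Thom isomorphism, $H^j(\conf(n),X)$ is $\Q^{k\,n!}$
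for $j=N$ and is zero otherwise. So $H^j(X)\cong H^j(\conf(n))$ for
$j\ne N-1,N$, and there is an exact sequence
\begin{multline*}
0\to H^{N-1}(\conf(n))\to H^{N-1}(X)\to\Q^{k\,n!}\\
\xrightarrow{\ \alpha\ }H^N(\conf(n))\to H^N(X)\to0 .
\end{multline*}
The components parallel to $e_1$ are the fibers over $(e_1,\dots,e_1)$
of the submersion $g$ and its relabelings. Hence $\alpha$ sends their
Thom classes, up to sign, to the spanning classes above. So $\alpha$
is onto, and the formulas follow from Theorem~\ref{thm:after}.
\end{proof}

These are the values given in \cite[Section 5.3]{BBK}. The exact
sequence also shows that the inclusion into $\conf(n)$ has a kernel of
rank exactly $k\,n!-(n-1)!$ on $H_{N-1}$. The lower bound $n!$ stated
for this rank in \cite[Section 5.2]{BBK} therefore requires $k\ge2$.

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses only that $\body$ is convex
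and contains a ball of diameter $L$. After rescaling $s$, the
obstruction in Theorem~\ref{thm:sharp} uses only that $\body$ lies in
a slab of width $L$. So for a bounded convex region of inradius $R$
and minimal width $W$, the inclusion $\conf(n,r)\to\conf(n)$ is a
homotopy equivalence for $r\le R/n$ and is not one for $r>W/2n$. Since
$H$ commutes with relabeling, the equivalence also holds for unlabeled
spheres.

Centrally symmetric convex regions have $W=2R$, so their threshold is
exactly $R/n$ in every dimension. For the unit disk this agrees with
the first critical radius $1/n$ of \cite{Alpert}. For a region such as
a triangle there is a gap between $R/n$ and $W/2n$, and our argument
does not locate the threshold within it.

\end{document}
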